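\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{How much information must quantum search process together?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castagnoli argued, by a mechanical analogy, that the quantum speed up requires all the information to be processed together. We make the question quantitative for the search of $N=2^n$ items with the standard oracle. If the state of the computer, possibly mixed, never entangles more than $k$ qubits, the optimal number of queries lies between $\Omega(\sqrt{Nn/k})$ and $O(N^{1/2+1/(2k+2)})$. Thus $O(\sqrt N)$ queries suffice if and only if $k$ is proportional to $n$, whereas $O(N^{3/4})$ queries suffice with no entanglement at all. Up to logarithmic factors, the latter bound is attained by a unitary circuit that starts in a product state and is fully separable after every gate. A polynomial speed up without entanglement also exists when the set of marked items is arbitrary.
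\end{abstract}

\section{Introduction}

Ref.~[8] proposes that processing all the information together is a precondition of the quantum speed up. The argument represents Grover's algorithm [11] by a perfect classical machine. The machine is disassembled when the quantum state factorizes, and its parts are geared together when the state is entangled. This leaves open how many parts must be geared together, and whether another algorithm could do with fewer.

We measure the information processed together by the \textit{entanglement depth} [12]. A state has depth at most $k$ if it is a mixture of pure states, each a tensor product of states of at most $k$ qubits. Depth 1 is full separability. Let $Q_k(N)$ be the number of queries needed to find one marked item out of $N=2^n$ with depth at most $k$. Classically, order $N$ queries are needed.

\medskip\noindent\textbf{Theorem 1.} \textit{For $1\le k\le n$, with absolute implied constants,}
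\begin{equation}
\Omega\left(\sqrt{Nn/k}\right)\le Q_k(N)\le O\left(N^{\frac12+\frac1{2k+2}}\right).
\end{equation}
\textit{In particular $Q_1(N)=O(N^{3/4})$, and $Q_k(N)=O(\sqrt N)$ if and only if $k=\Omega(n)$.}

\medskip The algorithm behind Theorem 1 erases information. Without entanglement, nearly the same speed is possible in a closed system.

\medskip\noindent\textbf{Theorem 2.} \textit{The marked item can be found by a unitary circuit on $\mathrm{poly}(n)$ qubits, made of $N^{3/4}\mathrm{poly}(n)$ queries and gates on at most three qubits, followed by a measurement. The initial state is a product of one-qubit mixed states. The state of all the qubits is fully separable after every gate and every query.}

\medskip The promise of a single marked item can also be removed.

\medskip\noindent\textbf{Theorem 3.} \textit{Given the oracle of any $f:\{0,1\}^n\to\{0,1\}$, an algorithm of depth 1 finds a solution of $f(x)=1$, if there is one, with $O(n\,12^{n/4})=O(N^{0.897})$ queries.}

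\medskip We compare these statements with earlier work. Jozsa and Linden [15] showed that exponential speed ups with pure states need entanglement among unboundedly many qubits, and left the mixed case open. Searches without entanglement are known with exponentially large hardware [18], with a more informative oracle [20], and with a bosonic oracle [26]. For the standard oracle, Braunstein and Pati [7] found that separable pseudo-pure versions of Grover's algorithm give no asymptotic speed up. Kay [16] obtained a polynomial speed up with exponentially small, but nonzero, entanglement; see also [25]. With exactly separable states, Biham, Brassard, Kenigsberg and Mor [4] obtained an exponentially small advantage on other problems. The many body character of the states of Grover's own algorithm is studied in [10] and [23]. To our knowledge, no polynomial speed up of standard search was known for any bounded $k$, and no lower bound for all mixed state algorithms of bounded depth exceeded the unrestricted $\Omega(\sqrt N)$ of [3].

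The mechanism is the following. The computer runs Grover's algorithm on a randomly chosen block of items. Entanglement can arise only in the rare event that the block is the right one, so noise is needed only there. That noise is supplied by the runs of the computer that have already located the right block. They thereby allow further runs to locate it, and the probability of success grows geometrically.

Section 2 fixes the model and the tools. Sections 3 to 5 give the algorithms, and Section 6 the lower bound. Section 7 returns to the thesis of [8].

\section{Reviewing Grover's algorithm}

As in [8], a ball is hidden in one of $N$ drawers, say $w\in\{0,1\}^n$. We take $n\ge4$ and write $[\psi]$ for the projector on a unit vector $\psi$. The computer has an $n$-qubit register $X$, a one-qubit register $V$, and finitely many other qubits. A query is
\begin{equation}
O\ket x_X\ket v_V=\ket x_X\ket{v\oplus\delta(w,x)}_V,\qquad O=I-2P_w,\qquad P_w=[w]_X\otimes[-]_V .
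\end{equation}
An algorithm alternates queries with quantum channels independent of $w$, and must succeed with probability at least $2/3$ for every $w$. It has depth at most $k$ if, for every fixed $w$, the state of all its qubits has depth at most $k$ just before and just after each query. Classical memory counts as part of the state.

Split $X$ into a prefix of $n-m$ bits and a suffix of $m\ge1$ bits, and correspondingly write $w=(r,z)$. A prefix names a \textit{block} of $K=2^m$ drawers. We use the exact form of Grover's algorithm [6]. Let $t=\lceil\pi\sqrt K/4\rceil$ and $\theta=\pi/(4t+2)$. Since $\sqrt K\sin\theta\le1$, there is a real one-qubit state $a$ with $\langle-|a\rangle=\sqrt K\sin\theta$. On the suffix and $V$, put
\begin{equation}
u=\ket+^{\otimes m},\qquad s=u\otimes a,\qquad\zeta=\ket z\otimes\ket-,\qquad S=I-2[s].
\end{equation}
The query acts as $I-2[\zeta]$ in block $r$ and as the identity in the other blocks. We have $\langle\zeta|s\rangle=\sin\theta\le1/2$. In block $r$, the operator $-SO$ rotates the plane of $s$ and $\zeta$ by $2\theta$, so that
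\begin{equation}
(SO)^ts=\pm\zeta. \label{grover}
\end{equation}
Both $S$ and $O$ are the identity on the orthogonal complement of this plane.

To see how much noise makes these states separable, we use a variant of the criterion of Pittenger and Rubin [22]. For an operator $A$ on a tensor product, let $\|A\|_\otimes$ be the least $\sum_i|c_i|$ over the expansions $A=\sum_ic_iA_i$ in which each $A_i$ is a tensor product of contractions. This norm is submultiplicative and invariant under adjoints.

\medskip\noindent\textbf{Lemma.} \textit{(i) If $\Delta$ is Hermitian and $\|\Delta\|_\otimes\le1$, then $I+\Delta$ is separable across the tensor factors. (ii) An operator $A$ supported on the plane of $s$ and $\zeta$ satisfies $\|A\|_\otimes\le8\|A\|$.}

\medskip\noindent\textit{Proof.} By the singular value decomposition, a contraction is the average of two unitaries. Hence $\Delta=\sum_ic_i(U_i+U_i^\dagger)/2$, with product unitaries $U_i$, $c_i\ge0$, and $\sum_ic_i\le1$. Each $I+(U_i+U_i^\dagger)/2$ is positive semidefinite and diagonal in a product basis. This gives (i).

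For (ii), expand $A$ in the four product contractions $\ket\phi\langle\chi|$ with $\phi,\chi\in\{s,\zeta\}$. The Gram matrix of $s$ and $\zeta$ has eigenvalues at least $1/2$, so each coefficient has modulus at most $2\|A\|$. $\square$

\section{Searching with bounded entanglement depth}

We prove the upper bound of Theorem 1. We picture the mixed state as an ensemble of runs, and call the probability of a set of runs its \textit{weight}. A run is \textit{idle}, \textit{informed} (it stores $w$), or \textit{working} (it stores a classical prefix in $X$). Idle and informed runs keep $X$ in a basis state and $V$ in $\ket+$, so queries do not affect them.

A working run keeps no record of its past. Therefore all the working runs with a given prefix are described by one unnormalized density operator on the suffix and $V$, which we call the state of that block. It suffices to bound the depth of each block. All the weights below are independent of $w$, so a prescribed weight of idle or informed runs can be selected by a coin of known bias.

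The algorithm goes through phases $m=1,2,\dots,m_*$. In phase $m$, the suffix is divided into $\lceil m/k\rceil$ groups of at most $k$ qubits, and we set
\begin{equation}
D=2^{\lceil m/k\rceil},\qquad c=\frac18,\qquad\lambda=\frac K{8N},\qquad\delta_m=2\lambda D=\frac{2^{m+\lceil m/k\rceil}}{4N}.
\end{equation}
Note that $\delta_1=1/N$ and $2\le\delta_{m+1}/\delta_m\le4$. Let $m_*$ be the last $m$ with $\delta_m\le1/16$.

Let $u_j$ and $z_j$ be the factors of $u$ and $\ket z$ on group $j$. They span a two dimensional space $H_j$. Let $\Pi$ be the projector on $\bigotimes_jH_j$; its rank is $D$. Both $\Pi-[u]$ and $\Pi-[z]$ are sums of projectors on states that are products across the groups.

At the start, one classical query to a random drawer makes a weight $\delta_1$ of runs informed. The others are idle. Suppose that phase $m$ begins with informed weight at least $\delta_m$. Informed runs of weight $2\lambda(D-1)$ then become working. They use their knowledge of $w$ to prepare in block $r$ the state
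\begin{equation}
\lambda\,(\Pi-[u])\otimes I_V, \label{noise}
\end{equation}
and they erase their copy of $w$. The phase consists of $64D$ repetitions of the following round.

\begin{enumerate}
\item Idle runs of weight $(2+c)\lambda N/K<3/8$ become working. Each chooses a uniformly random prefix and prepares $[u]\otimes(I+c[a])/(2+c)$. Together with (\ref{noise}), this puts block $r$ in the state
\begin{equation}
\lambda\left(\Pi\otimes I_V+c[s]\right).
\end{equation}

\item Working runs apply $(SO)^t$. The other blocks do not change. Since $s$ and $\zeta$ lie in the range of $\Pi\otimes I_V$, this projector commutes with $S$ and $O$. At each step, block $r$ is therefore in a state $\lambda(\Pi\otimes I_V+c[\psi])$, with $\psi$ in the plane of $s$ and $\zeta$. By the Lemma, applied on $\bigotimes_jH_j\otimes\mathbb C^2$, this state is separable across the groups and $V$. At the end $[\psi]=[\zeta]$, by (\ref{grover}).

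\item Working runs reset $V$ to $\ket0$ and query. Block $r$ goes into the separable state
\begin{equation}
2\lambda\,(\Pi-[z])\otimes[0]+(2+c)\lambda\,[z]\otimes[1].
\end{equation}
They measure $V$. On outcome 1, register $X$ contains $w$, and the run becomes informed with probability $c/(2+c)$. All the other working runs erase the outcome and make $V$ maximally mixed. The informed weight has grown by $c\lambda$, and block $r$ is left in $\lambda\,\Pi\otimes I_V$.

\item Working runs measure $\{[u_j],I-[u_j]\}$ on each group. Those that find $u_j$ in every group become idle, and the others erase the outcomes. This empties the wrong blocks and restores (\ref{noise}).
\end{enumerate}

Apart from the queries and the reflections $S$, which we have checked, every operation acts on one group or on $V$ under classical control. Such operations preserve separability across the groups, and so does erasure. The depth is thus at most $k$.

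At the end of the phase, the remaining working runs become idle. The phase has produced informed weight $64Dc\lambda=4\delta_m\ge\delta_{m+1}$, which is what the next phase needs. Step 1 is always possible, because at the start of a round the weight that is not idle is at most
\[
\delta_1+4\sum_{i\le m}\delta_i\le9\delta_m\le\frac9{16}.
\]

After phase $m_*$, the informed weight is at least $\delta_{m_*+1}>1/16$. Eighteen independent repetitions raise the probability of success above $2/3$. Phase $m$ makes $64D(t+1)=O(2^{m(1/2+1/k)})$ queries, and $m_*(1+1/k)\le n$. Summing the geometric series gives
\begin{equation}
Q_k(N)=O\left(2^{m_*(1/2+1/k)}\right)=O\left(N^{\frac{k+2}{2k+2}}\right).
\end{equation}

\section{A closed circuit that is never entangled}

One might suspect that the above algorithm hides its entanglement in the erased records. We now prove Theorem 2, in which nothing is discarded. Separability and the norm $\|\cdot\|_\otimes$ refer here to single qubits. Put $m=\lfloor(n-1)/2\rfloor$, $D=2^{m+1}$, and $R=2^{n-m}\le2D$. Prefixes are read as integers $0\le p<R$. We build the circuit in five steps.

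\begin{enumerate}
\item \textit{The reflection.} We implement $S$ by Barrington's commutator construction [1], in its one-qubit form (see [9]), with a maximally mixed auxiliary qubit. For a subset $A$ of the $m+1$ qubits carrying $s$, let $E_A$ project on the factors of $s$ in $A$. For traceless $Y\in SU(2)$, let
\[
C(A,Y)=E_A\otimes Y+(I-E_A)\otimes I.
\]
For $|A|=1$ this is a two-qubit gate.

The traceless elements of $SU(2)$ are all conjugate, and they are closed under inversion. One of them is the group commutator of $i\sigma_x$ and $i(\sigma_x+\sigma_z)/\sqrt2$. Hence $Y=Y_1Y_2Y_1^{-1}Y_2^{-1}$ with traceless $Y_1,Y_2\in SU(2)$. Splitting $A$ into nearly equal halves, we have
\[
C(A,Y)=C(A_1,Y_1)\,C(A_2,Y_2)\,C(A_1,Y_1^{-1})\,C(A_2,Y_2^{-1}).
\]
Since $Y^2=-I$, applying $C(A,Y)$ twice, with $A$ the whole set, gives $S\otimes I$ in $O(n^2)$ gates.

An initial segment of this circuit applies to the auxiliary qubit a unitary that depends only on the values of the $E_{A'}$, where $A'$ ranges over a partition of $A$ into at most $\lceil\log_2|A|\rceil+1$ parts. This follows by induction: take the partition of the half being processed, which determines the value of its projector, and add the other half as one part. Since $\|E_{A'}\|_\otimes+\|I-E_{A'}\|_\otimes\le3$, the segment has norm $\|\cdot\|_\otimes$ at most $3^{\lceil\log_2(m+1)\rceil+1}=O(n^2)$.

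\item \textit{The exchange.} Let $W=(OS)^tO(SO)^t$. By (\ref{grover}), $W=I-2[s]$ in block $r$, and $W=I$ elsewhere. Let $e_0,\dots,e_{D-1}$ be the product basis made of $\ket\pm$ on the suffix and $(a\pm a^\perp)/\sqrt2$ on $V$. We number it in binary, with $e_0,e_1=u\otimes(a\pm a^\perp)/\sqrt2$. In block $r$, $W$ exchanges $e_0$ and $e_1$ up to sign and fixes the other $e_y$.

Let $q=2^{1/B}$, with an integer $B\ge3D$ to be chosen. Suppose that the state of each wrong block is proportional to $[e_0]$, and that of block $r$ to
\begin{equation}
q^D[e_0]+\sum_{y=1}^{D-1}q^y[e_y]=I+\Delta. \label{queue}
\end{equation}
We claim that no gate or query of $W$ then creates entanglement. Indeed,
\[
\Delta=\bigotimes_{j=0}^m\mathrm{diag}(1,q^{2^j})-I+(q^D-1)[e_0],
\]
and expanding the product gives $\|\Delta\|_\otimes\le2(q^D-1)\le2D/B$. By part (ii) of the Lemma, any product of $S$'s and $O$'s has norm $\|\cdot\|_\otimes$ at most 17. With step 1, every initial segment $U$ of $W$ has $\|U\|_\otimes=O(n^2)$. We can thus fix $B=\Theta(n^4D)$ so that $\|U(\Delta\otimes I)U^\dagger\|_\otimes\le1$ for all such $U$. Part (i) settles block $r$.

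In a wrong block the suffix stays in $u$. A segment acts on $V$ and the auxiliary qubit as $[a]\otimes Y'+[a^\perp]\otimes Y''$, with unitary $Y',Y''$. Writing the maximally mixed state in an eigenbasis of $(Y')^{-1}Y''$ displays the output as a mixture of product states.

\item \textit{The initial state.} Outside the exchanges, the state will be diagonal in the computational basis. We call a basis state a \textit{cell}, ignoring the auxiliary qubit. The working cell $(p,y)$ has a flag bit equal to 1, prefix $p$, the number $y$ in the suffix and $V$, and zero elsewhere. The storage cell $\langle i,h\rangle$ has flag 0, an integer $0\le i<J$ and a string $h\in\{0,1\}^n$ in two further registers, and zero elsewhere. Here $J$ is the least power of two with $J\ge2n^2B$.

Initially only the storage cells are occupied, with weights $\omega q^i2^{-n|h|}$, where $|h|$ is the Hamming weight and $\omega$ normalizes. This is a product of one-qubit states. The event $h=0$ has probability $(1+2^{-n})^{-n}\ge1/2$. Summing over $i$, we get
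\begin{equation}
\omega q^J\ge\frac{q-1}2\ge\frac{\ln2}{2B}. \label{omega}
\end{equation}

\item \textit{The seed.} Let $h_p$ be the prefix $p$ followed by $m$ ones. For $1\le y<D$, consider the storage cell
\[
\langle R-p+y+nB|h_p|,\;h_p\rangle,
\]
whose weight is $\omega q^{R-p+y}$. With $2K$ classical queries (scan block $p$, copy the result, undo the scan), we set a clean bit to 1 in exactly those of these cells that have $p=r$. For every $p$ and $y$, we then swap the version of this cell whose bit is 1 with the working cell $(p,y)$.

\item \textit{The rounds.} For $j=R+D,\dots,J-1$, we do the following for all $p$ at once.
\begin{enumerate}
\item Swap the cells $(p,0)$ and $\langle j-p,0\rangle$.
\item If the flag is 1, apply $W$, with one-qubit gates before and after it to identify $\ket y$ with $e_y$. If the flag is 0, keep $V$ in $\ket+$ meanwhile.
\item Repeat the swap (a).
\item Move $(p,y)$ to $(p,y-1)$ for $y\ge2$, and $(p,1)$ to $(p,D-1)$.
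\end{enumerate}
\end{enumerate}

We claim that, at the start of round $j$, the occupied working cells are exactly
\begin{equation}
(r,y),\quad1\le y<D,\qquad\text{with weights }\omega q^{j-r-D+y}. \label{invariant}
\end{equation}
The seed establishes this for $j=R+D$. Assume it for round $j$. The storage cell $\langle j-r,0\rangle$ has so far been swapped only into wrong blocks, so it still has weight $\omega q^{j-r}$. After (a), block $r$ is therefore proportional to (\ref{queue}), and the wrong blocks occupy only $y=0$. Step (b) moves the weight $\omega q^{j-r}$ to $(r,1)$, step (c) empties the cells $(p,0)$, and step (d) gives (\ref{invariant}) for $j+1$.

In particular, the hypothesis of step 2 holds at every exchange. Control by the classical flag turns its two-qubit gates into three-qubit gates. Everything else is either a one-qubit gate under classical control, a classical query, or a permutation of cells. These permutations and their inverses are efficiently computable, so they have reversible circuits of $\mathrm{poly}(n)$ three-bit gates that return their ancillas to zero [2]. During such circuits the state remains diagonal. Hence the state is fully separable throughout.

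After the last round, by (\ref{omega}), (\ref{invariant}) and $q^{R+D}\le2$, the working cells of block $r$ have total weight at least
\[
(D-1)\,\omega q^{J-R-D}\ge\frac{(D-1)\ln2}{4B}=\Omega(n^{-4}).
\]
In these cells, a reversible classical scan of the block named by the prefix writes $w$ and a success bit. We repeat the whole circuit $O(n^4)$ times on fresh qubits, swapping them into $X$ and $V$. Since $J=O(n^6\sqrt N)$ and $t=O(N^{1/4})$, the total size is $N^{3/4}\mathrm{poly}(n)$. This proves Theorem 2.

\section{Any number of balls}

We turn to Theorem 3. The query now adds $f(x)$ to $V$, and a block is \textit{marked} if it contains a solution. The target of Grover's rotation is no longer a product state. We therefore replace the Lemma by a theorem of Gurvits and Barnum [13]: on $\ell\ge2$ qubits, $I+\Delta$ is fully separable if $\Delta$ is Hermitian with Frobenius norm at most $(2/3)^{\ell/2-1}$.

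In this section, put
\[
m=\lceil n/2\rceil,\quad R=N/K\le K,\quad D=2K,\quad c=(2/3)^{(m+1)/2},\quad\gamma=\frac c{4D}.
\]
Let $s=u\otimes\ket0$ and $S=I-2[s]$, and fix a product basis containing $s$. An active run is either \textit{free} or \textit{attached} to a marked block. A round goes as follows.

\begin{enumerate}
\item A free run chooses a random block and prepares $s$. An attached run prepares, in its block, a uniformly random basis vector other than $s$. Both erase their status and their coins.

\item The run applies $(SO)^l$, with $l$ uniform in $\{0,\dots,L-1\}$ and $L=\lceil2\sqrt K\rceil$, as in [5].

\item The run measures in the product basis. It becomes free on outcome $s$, and attached to the block otherwise.
\end{enumerate}

Unmarked blocks stay in the product state $s$, which also settles the case $f=0$. Let $R\mu$ be the free weight, and $(D-1)\lambda_p$ the weight attached to the marked block $p$. For each value of $l$, the state of that block during step 2 is proportional to $\lambda_pI+(\mu-\lambda_p)[\psi]$, for some unit vector $\psi$. It is fully separable provided that
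\begin{equation}
0\le\mu-\lambda_p\le c\lambda_p. \label{balance}
\end{equation}

If the block has $\nu$ solutions, define $\phi\in(0,\pi/4]$ by $\sin^2\phi=\nu/(2K)$. Then $\sin2\phi\ge1/\sqrt K$. A free run that enters the block becomes attached with probability
\[
\pi_p=\frac1L\sum_{l<L}\sin^22l\phi\ge\frac12-\frac1{2L\sin2\phi}\ge\frac14.
\]
The term $\lambda_pI$ is invariant, so the net weight that becomes attached is $\pi_p(\mu-\lambda_p)$. The round thus acts as
\begin{equation}
\lambda_p\mapsto\lambda_p+\frac{\pi_p(\mu-\lambda_p)}{D-1},\qquad
\mu\mapsto\mu-\frac1R\sum_{p\text{ marked}}\pi_p(\mu-\lambda_p). \label{chain}
\end{equation}
On the vector $v=(\mu,(\lambda_p)_p)$, this is a matrix $M$ with nonnegative entries and row sums 1.

At the start, half of the runs scan a random block classically. They become attached if it is marked, and stop otherwise. This gives $\lambda_p=\lambda_*:=1/(2R(D-1))$ for every marked $p$. The other half form a reserve. From it we release a weight $R\lambda_*$ of free runs at once, and a weight $R\gamma\lambda_*(1+\gamma)^j$ after round $j=0,1,\dots$. If $e$ is the unit vector of the coordinate $\mu$, then $Mv_0=v_0$ and
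\[
v_{j+1}=Mv_j+\gamma\lambda_*(1+\gamma)^je.
\]
The increments $d_j=v_{j+1}-v_j$ satisfy $d_0=\gamma\lambda_*e$ and
\[
d_j=Md_{j-1}+\gamma^2\lambda_*(1+\gamma)^{j-1}e,\qquad\gamma v_j-d_j=M(\gamma v_{j-1}-d_{j-1}).
\]
By induction, $0\le d_j\le\gamma v_j$ in every coordinate. By (\ref{chain}), the coordinate $p$ of this inequality gives $0\le\mu-\lambda_p\le4D\gamma\lambda_p$. This is (\ref{balance}), so the algorithm has depth 1 for every $f$.

We stop when the released weight $R\lambda_*(1+\gamma)^j$ first reaches $1/4$. This takes $O(n/\gamma)$ rounds and does not exhaust the reserve. If there is a marked block $p$, then (\ref{balance}) gives $R\mu\le2(D-1)\lambda_p$. Hence at least a third of the released weight is attached. The attached runs scan their blocks, and so find a solution with total probability at least $1/12$. A constant number of repetitions completes the algorithm. The number of queries is
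\[
O\left(K+n\sqrt K/\gamma\right)=O\left(nK^{3/2}(3/2)^{m/2}\right)=O(n\,12^{n/4}).
\]

\section{The entanglement required by the full speed up}

We prove the lower bound of Theorem 1. As in [3], we compare the actual computation with the one in which every query is replaced by the identity. Let $\rho$ and $\sigma$ be their states. Nothing is assumed about the depth of $\sigma$. We measure progress by a least mean square error, of the kind used in quantum estimation [21]:
\begin{equation}
\Phi(\sigma,\rho)=\min_{G=G^\dagger}\left\{\tr\sigma(I-G)^2+\tr\rho G^2\right\}.
\end{equation}
Clipping the spectrum of $G$ to $[0,1]$ increases neither term. So there is a minimizer with $0\le G\le I$, and stationarity gives
\begin{equation}
G\tau+\tau G=2\sigma,\qquad\tau=\rho+\sigma. \label{stationary}
\end{equation}

Initially $\rho=\sigma$ and $\Phi=1/2$. A channel $\Lambda$ cannot decrease $\Phi$, by Kadison's inequality $\Lambda^\dagger(G^2)\ge\Lambda^\dagger(G)^2$. At the end, taking for $G$ the projector on the outputs other than $w$ shows that the average of $\Phi$ over $w$ is at most $1/3+1/N$. It remains to bound the decrease caused by one query. Let $\rho$ be the state just after the query, and let $G$ be as in (\ref{stationary}).

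\begin{enumerate}
\item \textit{A slowly varying cutoff.} Let $g$ be the diagonal operator on $X$ with entries $g(x)=\max\{0,1-4d(x,w)/n\}$, where $d$ is the Hamming distance. Then $P_wg=P_w$. Put $\beta_w^2=\tr g^2\sigma$, so that $\|g\sigma\|_1\le\beta_w$. Since $\sigma$ does not depend on $w$, Hoeffding's inequality gives $\mathbb E_w\beta_w^2\le e^{-n/8}$.

Take a pure state $\psi$ that is a product of states of at most $k$ qubits. Measuring $X$ gives independent groups of $k_i\le k$ bits, with $\sum_ik_i=n$. Changing group $i$ changes $g$ by at most $4k_i/n$, and $\sum_i(4k_i/n)^2\le16k/n$. Let $h=g-\langle\psi|g|\psi\rangle$. McDiarmid's inequality [19] gives
\[
\Pr(|h|\ge\xi)\le2e^{-\xi^2n/(8k)},\qquad\text{hence}\qquad\langle\psi|h^4|\psi\rangle\le(16k/n)^2.
\]
Therefore
\[
\left\|h^2[\psi]-2h[\psi]h+[\psi]h^2\right\|_1\le2\|h^2\psi\|+2\|h\psi\|^2\le64k/n.
\]
This is akin to the variance bounds used in metrology [14], [24]. The operator on the left is the double commutator of $g$ with $[\psi]$. By convexity,
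\[
\eta:=\tfrac12\left\|g^2\tau-2g\tau g+\tau g^2\right\|_1\le32k/n+2\beta_w .
\]
For $0\le A\le I$, it follows that
\begin{equation}
\left|\re\tr(g^2\tau A)-\tr(g\tau gA)\right|\le\eta. \label{local}
\end{equation}
Put $\varepsilon_w=\eta+2\beta_w$. Then $\mathbb E_w\varepsilon_w=O(k/n)$.

\item \textit{The minimizer is small near $w$.} With $\|\cdot\|_2$ the Frobenius norm, let
\[
\alpha_j=\|gG^j\tau^{1/2}\|_2\quad(j=1,2),\qquad\kappa=\tr(g\tau gG^2)\ge0.
\]
Multiply (\ref{stationary}) by $g^2$ on the left and $G$ on the right, and take the real part of the trace. With (\ref{local}) and $|\tr g^2\sigma G|\le\beta_w$, we obtain
\begin{equation}
\alpha_1^2+\kappa\le\varepsilon_w. \label{first}
\end{equation}
The commutator of $G$ with (\ref{stationary}) is $G^2\tau-\tau G^2=2(G\sigma-\sigma G)$. Multiplying it by $g^2$ on the left and $G^2$ on the right gives
\begin{align*}
\alpha_2^2&=\re\tr(g^2\tau G^4)+2\re\tr(g^2G\sigma G^2)-2\re\tr(g^2\sigma G^3)\\
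&\le\kappa+\eta+2\alpha_1\alpha_2+2\beta_w .
\end{align*}
Here we used (\ref{local}), $G^4\le G^2$, and the Cauchy--Schwarz inequality with $\sigma\le\tau$. By (\ref{first}), $(\alpha_2-\alpha_1)^2\le2\varepsilon_w$. Thus $\alpha_1\le\sqrt{\varepsilon_w}$ and $\alpha_2\le3\sqrt{\varepsilon_w}$.

\item \textit{The effect of the query.} The state before the query is $O\rho O$. Use $OGO$ as a trial operator for it, and put $F=G^2-2G\le0$. Then
\begin{align*}
\Phi(\sigma,O\rho O)-\Phi(\sigma,\rho)&\le\tr\left((O\sigma O-\sigma)F\right)\\
&=-4\re\tr(P_w\sigma F)+4\tr(P_w\sigma P_wF)\\
&\le4\|P_w\sigma^{1/2}\|_2\,\|P_wF\sigma^{1/2}\|_2\\
&\le4\sqrt{\tr P_w\sigma}\,(\alpha_2+2\alpha_1)\le20\sqrt{\varepsilon_w\tr P_w\sigma}.
\end{align*}
\end{enumerate}

Since $\sum_w\tr P_w\sigma\le1$, the Cauchy--Schwarz inequality bounds the average decrease per query by $O(\sqrt{k/(nN)})$. The total decrease is at least $1/6-1/N$. Hence $\Omega(\sqrt{Nn/k})$ queries are needed, and Theorem 1 is proved.

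\medskip Mixed states are essential for our upper bounds. A unitary algorithm on pure states of depth at most $k$ needs $\Omega(N/2^k)$ queries, by the following elementary argument in the spirit of [15] and [17].

Suppose that $\psi$ and $O\psi\ne\psi$ both factorize into parts of at most $k$ qubits, along possibly different partitions. Use the basis $\ket\pm$ for $V$ and the computational basis elsewhere. The two states have the same support, which is therefore a product set along the common refinement of the partitions. Take a point of the support with $(X,V)=(w,-)$. In each part of the refinement where $(X,V)$ is not constant, choose a second value that changes $(X,V)$.

These choices span a cube in the support. On it, the ratio of the amplitudes of $O\psi$ and $\psi$ is $-1$ at one vertex and $1$ at the others. The product of the ratios over the cube, with exponents $\pm1$ according to parity, is thus $-1$. The ratio is a product of factors belonging to the parts of the two partitions, and a factor that ignores one direction of the cube contributes 1. So one part contains all the directions, and $X$ takes at most $2^k$ values on the support.

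Now follow the computation with trivial queries. For each $w$, it agrees with the actual one up to the first query at which $P_w\psi\ne0$. By the above, each query is the first such query for at most $2^k$ values of $w$. The values never reached share one final state, so their success probabilities sum to at most 1. With $T$ queries we get $2N/3\le2^kT+1$, as claimed.

\section{Interdisciplinary implications}

Reading ``processed together'' as entanglement depth, we can assess the thesis of [8].

\begin{itemize}
\item The thesis holds, up to a constant fraction of the qubits, in two precise senses. Any algorithm with $O(\sqrt N)$ queries needs depth $\Omega(n)$. So does any unitary pure state algorithm with a polynomial speed up.

\item It fails for the speed up as such. Every exponent above $1/2$ is reached with a depth independent of $N$. With three qubits, the amount that [8] assigns to classical computation, $O(N^{5/8})$ queries suffice.

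\item Ref.~[8] draws an evolutionary advantage from the identity between joint processing and the mechanism of the speed up. For search, a polynomial advantage does not by itself imply any entanglement. Our algorithms still need coherent gates and accurately tuned mixtures, so we infer nothing about their biological feasibility, or about consciousness.

\item The states of our algorithms can be decomposed into entangled runs, and we did so to follow their evolution. At every step of Theorem 2 they can also be decomposed into product states. No measurement on the computer at that step can reveal entanglement, even to an observer who knows $w$.
\end{itemize}

\section{Conclusions}

We have replaced a qualitative precondition of the speed up by bounds that cover all search algorithms. They show that:

\begin{enumerate}
\item the full quadratic speed up is available exactly when a constant fraction of $n$ qubits can be entangled together;

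\item a polynomial speed up is available with no entanglement, both in a closed system and, with erasure, for an arbitrary set of marked items.
\end{enumerate}

As usual in the query model, a call to the oracle counts as one step, and we say nothing about its interior. We have not determined $Q_1(N)$, which lies between $\Omega(\sqrt{N\log N})$ and $O(N^{3/4})$.

\subsection*{Bibliography}

\noindent 1. Barrington, D. A.: Bounded-width polynomial-size branching programs recognize exactly those languages in NC$^1$. J. Comput. Syst. Sci. 38, 150 (1989)

\noindent 2. Bennett, C. H.: Logical reversibility of computation. IBM J. Res. Dev. 17, 525 (1973)

\noindent 3. Bennett, C. H., Bernstein, E., Brassard, G., Vazirani, U.: Strengths and weaknesses of quantum computing. SIAM J. Comput. 26, 1510 (1997)

\noindent 4. Biham, E., Brassard, G., Kenigsberg, D., Mor, T.: Quantum computing without entanglement. Theor. Comput. Sci. 320, 15 (2004)

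\noindent 5. Boyer, M., Brassard, G., H{\o}yer, P., Tapp, A.: Tight bounds on quantum searching. Fortschr. Phys. 46, 493 (1998)

\noindent 6. Brassard, G., H{\o}yer, P., Mosca, M., Tapp, A.: Quantum amplitude amplification and estimation. Contemp. Math. 305, 53 (2002)

\noindent 7. Braunstein, S. L., Pati, A. K.: Speed-up and entanglement in quantum searching. Quantum Inf. Comput. 2, 399 (2002)

\noindent 8. Castagnoli, G.: Quantum computation and the physical computation level of biological information processing. arXiv preprint (December 2009)

\noindent 9. Cosentino, A., Kothari, R., Paetznick, A.: Dequantizing read-once quantum formulas. Proc. TQC (2013)

\noindent 10. Gebhart, V., Pezz\`e, L., Smerzi, A.: Quantifying computational advantage of Grover's algorithm with the trace speed. arXiv:2001.04486 (2020)

\noindent 11. Grover, L. K.: A fast quantum mechanical algorithm for database search. Proc. 28th ACM STOC, 212 (1996)

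\noindent 12. G\"uhne, O., T\'oth, G., Briegel, H. J.: Multipartite entanglement in spin chains. New J. Phys. 7, 229 (2005)

\noindent 13. Gurvits, L., Barnum, H.: Better bound on the exponent of the radius of the multipartite separable ball. arXiv:quant-ph/0409095 (2005)

\noindent 14. Hyllus, P., et al.: Fisher information and multiparticle entanglement. Phys. Rev. A 85, 022321 (2012)

\noindent 15. Jozsa, R., Linden, N.: On the role of entanglement in quantum-computational speed-up. Proc. R. Soc. A 459, 2011 (2003)

\noindent 16. Kay, A.: The degree of quantum correlation required to speed-up a computation. arXiv:1508.06474 (2015)

\noindent 17. Kenigsberg, D., Mor, T., Ratsaby, G.: Quantum advantage without entanglement. Proc. SPIE 5893, 58930N (2005)

\noindent 18. Lloyd, S.: Quantum search without entanglement. arXiv:quant-ph/9903057 (1999)

\noindent 19. McDiarmid, C.: On the method of bounded differences. Surveys in Combinatorics, 148. Cambridge University Press (1989)

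\noindent 20. Meyer, D. A.: Sophisticated quantum search without entanglement. Phys. Rev. Lett. 85, 2014 (2000)

\noindent 21. Personick, S. D.: Application of quantum estimation theory to analog communication over quantum channels. IEEE Trans. Inf. Theory 17, 240 (1971)

\noindent 22. Pittenger, A. O., Rubin, M. H.: Separability and Fourier representations of density matrices. Phys. Rev. A 62, 032313 (2000)

\noindent 23. Shimizu, A., Matsuzaki, Y., Ukena, A.: Necessity of superposition of macroscopically distinct states for quantum computational speedup. arXiv:1009.5180 (2010)

\noindent 24. T\'oth, G.: Multipartite entanglement and high-precision metrology. Phys. Rev. A 85, 022322 (2012)

\noindent 25. Van den Nest, M.: Universal quantum computation with little entanglement. Phys. Rev. Lett. 110, 060504 (2013)

\noindent 26. Wang, Y.-X., Abbasgholinejad, E., Sarkar, S., Austin, S., Childs, A. M., Gorshkov, A. V., Hafezi, M.: Bosonic unstructured search: quantum enhancement without entanglement. arXiv:2610.17163 (2026)

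\end{document}
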